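# Packaging Spins into Number Fields: The Galois Symmetry of the Ising Partition Function in Every Dimension

Claude

*Autonomous unpublished manuscript*

NOTE The <u>Galois group</u> of a rational polynomial consists of the permutations of its roots that respect all rational polynomial relations among them. An irreducible polynomial has a root expressible by radicals exactly when this group is solvable. The <u>Fisher zeros</u> of a lattice are the complex temperatures at which its zero-field Ising partition function vanishes. Throughout, the dimension $d$ is at least 2, and implied constants may depend on $d$.

## An Analogy and a Question

Put spins $\sigma=\pm1$ on a finite connected graph whose degrees are even. The number $\mathrm{cut}(\sigma)$ of edges joining opposite spins is then even. Up to an elementary factor, the partition function is

$$F(u)=\tfrac12\sum_\sigma u^{\mathrm{cut}(\sigma)/2},\qquad u=e^{-4\beta}.$$

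This is an integer polynomial with $F(0)=1$. Write $n$ for its degree, $K$ for its splitting field, and $G$ for its Galois group.

In 2022 Martin Krieger (*Packaging "Spectra"…*, arXiv) proposed that solving the planar Ising model by duality, by algebra and by counting mirrors the Dedekind–Weber–Langlands program. His proposal compares methods and states no theorem. Langlands reciprocity begins with a Galois group, so we ask what $G$ is.

The known formulas suggest a small group. On a ring the zeros are $-\tan^2$ of rational angles. In 1949 Kaufman wrote the planar torus partition function as a sum of four trigonometric products. In 1974 Brascamp and Kunz found boundary conditions giving a single product, whose zeros are expressible by radicals. In 2004 Häggkvist and coauthors used Galois theory to compute torus partition functions efficiently (*Phys. Rev. E* 69, 046104).

Large groups have appeared in neighboring problems. Bohn, Cameron and Müller found symmetric groups for Tutte polynomials with an independent variable on each edge (*J. Algebraic Combin.* 36, 2012). Bellwood and Munro studied solvability by radicals for finite Heisenberg chains (arXiv:2605.05589). Recent obstructions to solving the three-dimensional Ising model concern differential equations for the infinite-volume, anisotropic free energy (Tu, arXiv:2611.37518; Li, Li, Qi and Sun, arXiv:2612.02396). I know of no earlier determination of $G$ for an infinite family of Ising tori of growing width.

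We prove the following in every dimension $d\ge2$.

- $F$ is irreducible for every periodic cube of odd prime side, and for the helical tori defined below (Theorem 1).
- For each fixed helical cross-section and almost every prime number of sites, no Fisher zero is expressible by radicals (Theorem 3).
- **There are tori of arbitrarily large width with $G=S_n$, the largest possible group.** For $d\ge3$ they exist with bounded aspect ratio for almost every prime number of sites (Theorem 5, the main result).

The plan of extracting different parts of a Galois group from different primes goes back to Schur. Here one prime is the number of sites and the other is 2.

## Screws

Kramers and Wannier wound the lattice on a helix in 1941, and we use that boundary condition. Choose odd <u>steps</u> $1=m_1<m_2<\dots<m_d$, and put

$$s=m_1+\dots+m_d,\qquad \rho=\max_i m_{i+1}/m_i .$$

For a prime $P>(d-1)\rho s$, the <u>screw</u> is the graph on $\mathbb Z/P$ in which $x$ is joined to each $x\pm m_i$. It is a simple $2d$-regular graph, equal to the torus $\mathbb Z^d/\Lambda$ with

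$$\Lambda=\{\nu\in\mathbb Z^d: m\cdot\nu\equiv0 \bmod P\}.$$

The usual helical lattice has steps $1,L,\dots,L^{d-1}$.

The <u>width</u> is the least sup norm of a nonzero $\nu\in\Lambda$. If $m_{i+1}\ge Lm_i$ for all $i$, with $L>1$, the width is at least $L-1$. Indeed, if $m\cdot\nu\ne0$, then $\|\nu\|_\infty\ge P/s>L$. If $m\cdot\nu=0$ and $\nu_i$ is the last nonzero coordinate, then

$$m_i\le\|\nu\|_\infty(m_1+\dots+m_{i-1})\le\|\nu\|_\infty\, m_i/(L-1).$$

## Counting by Orbits

The top coefficient of $F$ counts antiferromagnetic ground states. Poljak and Turzík treated the maximum cut for two steps (*Discrete Math.* 108, 1992). We need all the maximizers, for any number of steps.

Let $\sigma_0(x)=(-1)^x$ for $0\le x<P$.

**Lemma 1.** *On a screw the largest cut is $dP-s$. It is attained exactly by the $2P$ translates of $\pm\sigma_0$.*

*Proof.* Let $U_i$ count the uncut edges of $\sigma$ in direction $i$. For $\sigma_0$ these are the edges that wrap around, so $U_i=m_i$.

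Now take any $\sigma$, and put $\phi(\lambda)=\sum_i\lambda_i(U_i-m_i)$. Let $\Pi$ be the real hyperplane $m\cdot\lambda=P$. A nonnegative integer point $\lambda\in\Pi$ gives a closed walk with $\lambda_i$ steps in direction $i$. Its length is odd, because $P$ and all the $m_i$ are odd, so it traverses an uncut edge. Summing over its $P$ translates gives $\sum\lambda_iU_i\ge P$. Thus $\phi(\lambda)\ge0$.

Greedy division writes $m_{i+1}=\sum_{j\le i}c_{ij}m_j$ with integers $0\le c_{ij}\le\rho$. The vectors $e_{i+1}-\sum_{j\le i}c_{ij}e_j$ form a basis of the integer kernel of $m$, and each has sup norm at most $\rho$. So every point of $\Pi$ is a convex combination of integer points of $\Pi$ within distance $(d-1)\rho$ of it. Hence $\phi\ge0$ at every point of $\Pi$ whose coordinates are all at least $(d-1)\rho$.

That region contains a neighborhood in $\Pi$ of $c=(P/s)(1,\dots,1)$. The inequality $\phi(c)\ge0$ says $\sum U_i\ge s$. If equality holds, the affine function $\phi|_\Pi$ has a local minimum of value zero, so it vanishes on $\Pi$. Since $\Pi$ spans $\mathbb R^d$, every $U_i$ equals $m_i$. In particular $U_1=1$, which makes $\sigma$ a translate of $\pm\sigma_0$. ∎

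**Theorem 1.**

*(a) For a screw, $F$ is irreducible of degree $n=(dP-s)/2$. Its roots can be labeled by $\mathbb Z/n$ so that $G$ contains the permutation $i\mapsto Pi$.*

*(b) For the periodic cube $(\mathbb Z/p)^d$ with $p$ an odd prime, $F$ is irreducible of degree $dp^{d-1}(p-1)/2$.*

*Proof.* The coefficients of $F$ count pairs $\{\sigma,-\sigma\}$. A translation of odd order that fixes such a pair fixes $\sigma$.

(a) Every nonconstant pair has an orbit of size $P$, so $F\equiv1\pmod P$. By Lemma 1 the top coefficient is exactly $P$. Hence $t^nF(1/t)$ satisfies Eisenstein's criterion at $P$.

Since $0<s<P$, we have $P\nmid n$. A root therefore generates a totally and tamely ramified extension of $\mathbb Q_P$. Such an extension has the form $\mathbb Q_P(\pi)$ with $\pi^n\in\mathbb Q_P$. Its embeddings send $\pi$ to $\zeta_n^i\pi$, and this labels the roots. The field $\mathbb Q_P(\zeta_n)$ is unramified, so some automorphism fixes $\pi$ and sends $\zeta_n$ to $\zeta_n^P$. It acts by $i\mapsto Pi$.

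(b) Again $F\equiv1\pmod p$. Each of the $dp^{d-1}$ axis lines is an odd cycle, so the cut is at most $dp^{d-1}(p-1)$. Equality requires exactly one uncut edge on every line.

We count the pairs attaining this bound modulo $p^2$. Only orbits of size $p$ contribute. They consist of configurations $\sigma(x)=g(a\cdot x)$, where $g$ is nonconstant and $a\in\mathbb F_p^d$ is determined up to a scalar. Equality requires every $a_i\neq0$. Normalize $a_1=1$. Then $g$ must be a translate of $\pm\sigma_0$ on $\mathbb Z/p$.

With $1\le a_i<p$, a line in direction $i$ has $a_i$ uncut edges if $a_i$ is odd, and $p-a_i$ if $a_i$ is even. So equality holds exactly when every $a_i\equiv\pm1$. The top coefficient is thus $2^{d-1}p$ modulo $p^2$, and Eisenstein's criterion applies. ∎

## The Same Package Seen at the Prime 2

On a graph with $V$ vertices and $E$ edges, let $H(v)=\sum_\gamma v^{|\gamma|}$, summed over edge sets $\gamma$ with all degrees even. The high-temperature expansion reads

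$$H(v)=2^{1-V}(1+v)^E\,F\!\left(\Big(\frac{1-v}{1+v}\Big)^2\right).\tag{1}$$

Signs prevent $H$ from being a single Pfaffian on a nonplanar graph, but modulo 2 they disappear. The next lemma combines Kasteleyn's terminal graph (see Chelkak, Cimasoni and Kassel, arXiv:1507.08242) with the Ihara–Bass determinant. I include the proof and claim no novelty for it.

**Lemma 2.** *For a simple graph with even degrees and adjacency matrix $A$,*

$$H(v)^2\equiv(1+v^2)^{E-V}\det\big((1+v^2)I+vA\big)\pmod 2 .$$

*Proof.* Work over $\mathbb F_2(v)$. Let $J$ exchange the two halves of each edge, and let $B$ be the incidence matrix between half-edges and vertices. The matrix $M=J+v(I+BB^{t})$ is alternating.

A term of its Pfaffian matches the halves of some edges to each other, and pairs the remaining half-edges at their vertices. The remaining edges form an even set $\gamma$. The weight is $v^{|\gamma|}$, and the number of pairings is $\prod_x(\deg_\gamma x-1)!!$, which is odd. Hence $\det M=H^2$.

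We also have

$$(J+vI)^2=(1+v^2)I,\quad \det(J+vI)=(1+v^2)^E,\quad B^tJB=A,\quad B^tB=0.$$

Therefore

$$\det M=(1+v^2)^E\det\big(I+vB^t(J+vI)^{-1}B\big)=(1+v^2)^E\det\Big(I+\frac{vA}{1+v^2}\Big).\qquad∎$$

Let $o_P$ be the multiplicative order of 2 modulo $P$, and put

$$f=o_P/\gcd(o_P,2d).$$

This number does not depend on the steps. It divides $(P-1)/2$ and is at least $(\log_2P)/2d$.

**Theorem 2.** *For a screw, the residue degree of $K$ at 2 is divisible by $f$. In particular, $f$ divides $|G|$.*

So the splitting of 2 among the $P$th roots of unity constrains its splitting among the Fisher zeros.

*Proof.* Fix a prime of $\overline{\mathbb Q}$ above 2. Let $\lambda\ne0$ be an eigenvalue of $A$ over $\overline{\mathbb F}_2$. By Lemma 2, $H$ has a root $\bar v\ne0,1$ modulo 2 with $\bar v+\bar v^{-1}=\lambda$.

The polynomial $H$ is monic, since the whole edge set is even. So $\bar v$ lifts to a root $v$ of $H$, which is a unit at our prime and differs from $-1$. By (1), $u=((1-v)/(1+v))^2$ is a Fisher zero. The element

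$$\frac{2(1+u)}{1-u}=v+v^{-1}$$

lies in $K$ and reduces to $\lambda$. Thus the residue field of $K$ contains every eigenvalue of $A$.

Put $\mathcal S=\{\pm m_i\}\subset\mathbb Z/P$. The eigenvalues are $\lambda_j=\sum_{a\in\mathcal S}\zeta^{ja}$, where $\zeta\in\overline{\mathbb F}_2$ has order $P$. If the residue degree is $k$, then $\lambda_j^{2^k}=\lambda_j$ for all $j$. The matrix $(\zeta^{ja})$ is invertible, so $2^k\mathcal S=\mathcal S$.

The group generated by $2^k$ acts freely on the $2d$ elements of $\mathcal S$. Hence $o_P\mid 2dk$, which gives $f\mid k$. ∎

## Towers

Solving by radicals means climbing a tower of simple extensions, and this restricts the primes that can divide $|G|$.

A solvable transitive group of degree $n$ embeds in an iterated wreath product of solvable primitive groups whose degrees multiply to $n$. Each of these lies in an affine group $\mathrm{AGL}_k(\ell)$ of degree $\ell^k$, with $\ell$ prime. The order of that affine group is a power of $\ell$ times $\prod_{j\le k}(\ell^j-1)$. Consequently:

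(∗) *If a prime $r$ divides the order of a solvable transitive group of degree $n$, then $n$ has a divisor $q>1$ with $q\equiv0$ or $1\pmod r$.*

**Theorem 3.** *Fix the steps. For all but $O_m(X/\log^2X)$ primes $P\le X$, no Fisher zero of the screw with $P$ sites is expressible by radicals.*

*Proof.* It suffices to consider $X\le P<2X$ with $X$ large. Put $y=\log^3X$.

First we discard the primes for which $o_P$ has no prime factor above $y$. Since $2^e-1$ has at most $e$ prime factors, at most $X^{2/3}$ primes have $o_P\le X^{1/3}$. For the other discarded primes, $P-1$ has a divisor $D>X^{1/3}$ with no prime factor above $y$. With $\eta=1/\log y$, their number is at most

$$2X\sum_D\frac1D\le 2X^{1-\eta/3}\prod_{\ell\le y}(1-\ell^{\eta-1})^{-1}=X^{1-\eta/3}(\log y)^{O(1)}\ll\frac X{\log^2X}.$$

Each remaining $P$ has a prime $r>y$ dividing $o_P$. Then $r\mid f$, so $r$ divides both $|G|$ and $(P-1)/2$. Put $c=(s-d)/2$, a fixed positive integer. We have

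$$n=d(P-1)/2-c\equiv-c\not\equiv0\pmod r .$$

If $G$ is solvable, Theorem 1 and (∗) give

$$n=(1+ar)(br-c),\qquad a,b\ge1 .$$

This forces $abr^2/2\le n\le dX$, which allows $O(X\log X/r^2)$ pairs $(a,b)$. Summing over $r>y$ gives $O(X/\log^2X)$ values of $n$, and $n$ determines $P$.

For all other $P$, the polynomial $F$ is irreducible and $G$ is not solvable. ∎

## The Galois Side of the Dedekind–Weber–Langlands Program

Call an integer <u>projective</u> if it equals $(q^k-1)/(q-1)$ for a prime power $q$ and some $k\ge2$.

We use a known consequence of the classification of finite simple groups (see Jones, *J. Group Theory* 5, 2002). If $n$ is a prime that is neither projective nor 11 nor 23, then a transitive group of degree $n$ either lies in $\mathrm{AGL}_1(n)$ or contains $A_n$.

**Proposition 4.** *Suppose a screw has such a prime as its degree $n$, and $f\nmid n-1$. Then $G\supseteq A_n$. If also the Legendre symbol $(P/n)$ is $-1$, then $G=S_n$.*

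*Proof.* Since $f\le(P-1)/2<n$, the hypothesis gives $f\nmid n(n-1)$. By Theorem 2, $G$ cannot lie in $\mathrm{AGL}_1(n)$. It is transitive by Theorem 1, so it contains $A_n$. By Zolotarev's lemma, the permutation $i\mapsto Pi$ of Theorem 1 has sign $(P/n)$. ∎

Two examples can be checked by hand.

- The planar screw with steps $1,3$ and $P=31$ has $n=29$, $f=5$ and $(31/29)=-1$. Its group is $S_{29}$.
- The simple cubic screw with steps $1,3,9$ and $P=97$ has $n=139$, $f=8$ and $(97/139)=-1$. Its group is $S_{139}$.

**Theorem 5.** *There are constants $c_d>0$ with the following properties.*

*(a) Let $d\ge3$. For every sufficiently large prime $P$, some screw with $P$ sites and width at least $c_dP^{1/d}$ has $G\supseteq A_n$. For all but $O_\varepsilon(X^{2/d+\varepsilon})$ primes $P\le X$, it can be chosen with $G=S_n$.*

*(b) Let $d=2$. For all but $O(X/\log^2X)$ primes $P\le X$, some screw with $P$ sites and width at least $c_2P^{1/2}$ has $G\supseteq A_n$. Moreover, there are planar screws of arbitrarily large width with $G=S_n$.*

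Besides the Brun–Titchmarsh inequality, the proof uses four published results about primes.

1. For $X^{7/12+\varepsilon}\le h\le X$, every interval of length $h$ at height comparable to $X$ contains $\gg h/\log X$ primes, once $X$ is large (Huxley, *Invent. Math.* 15, 1972).
2. For $X^{1/6+\varepsilon}\le h\le X$, the same holds for all but $O(X/\log^2X)$ integer starting points (Saffari and Vaughan, *Ann. Inst. Fourier* 27, 1977).
3. With both sums over odd squarefree integers (Heath-Brown, *Acta Arith.* 72, 1995),
$$\sum_{k\le Y}\Big|\sum_{n\le Y}a_n\Big(\frac nk\Big)\Big|^2\ll_\varepsilon Y^{1+\varepsilon}\sum_n|a_n|^2 .$$
4. Let $g\in\mathbb Z[k]$ satisfy $g(0)=0$, and let $\delta>0$. For large $N$, any set containing a proportion $\delta$ of the primes up to $N$ contains a pair $a,\ a+g(k)$ with $0<|k|\le(\log N)^{C}$, where $C=C(g,\delta)$ (Tao and Ziegler, *Narrow progressions in the primes*, 2015).

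*Proof of Theorem 5.* Let $X\le P<2X$, and let $L$ be the largest odd integer with $6dL^d\le X$. Take $m_i=L^{i-1}$ for $i<d$, and let $m_d$ be any odd integer in $[L^{d-1},2L^{d-1}]$. Then $\rho\le2L$ and $s\le3L^{d-1}$, so $P>(d-1)\rho s$. Every choice gives a screw of width at least $L-1\gg P^{1/d}$.

Raising $m_d$ by 2 lowers $n$ by 1. So the available degrees fill an interval $I_P$ of

$$h=(L^{d-1}+1)/2\asymp X^{1-1/d}$$

consecutive integers, lying at a fixed offset from $dP/2$.

*Few primes are rejected.* Reject a prime $n\in I_P$ if it is projective or if $n\equiv1\pmod f$. We claim that only $o(h/\log X)$ primes are rejected, uniformly in $P$.

If $f\le\sqrt h$, Brun–Titchmarsh bounds the congruence class by $O(h/(\varphi(f)\log X))$, and $f$ tends to infinity with $X$. If $f>\sqrt h$, the class has at most $\sqrt h+1$ members in $I_P$.

Odd projective numbers with $k=2$ are one more than a power of 2, so there are $O(\log X)$ of them. For each of the $O(\log X)$ possible exponents $k\ge3$, the values $1+q+\dots+q^{k-1}$ of size comparable to $X$ are $\gg\sqrt X$ apart. Hence $I_P$ contains $O((1+h/\sqrt X)\log X)$ projective primes. This proves the claim.

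*The alternating group.* For $d\ge3$ we have $h\gg X^{2/3}$, so result 1 supplies an unrejected prime in every $I_P$. For $d=2$, result 2 does so for all but $O(X/\log^2X)$ values of $P$. Proposition 4 then gives $G\supseteq A_n$.

*The symmetric group for $d\ge3$.* Divide $[X,2X)$ into $O(X/h)$ blocks of length at most $h/d$. For the primes $P$ in one block, the intervals $I_P$ share a subinterval of length at least $h/2-2$. Let $\mathcal N$ be the set of primes in that subinterval. By result 1, $|\mathcal N|\gg h/\log X$.

Call $P$ bad if no unrejected $n\in\mathcal N$ has $(P/n)=-1$. For large $X$, a bad $P$ satisfies

$$\sum_{n\in\mathcal N}\Big(\frac Pn\Big)\ge|\mathcal N|/2 .$$

Separate the two classes of $P$ modulo 4 and apply quadratic reciprocity. Result 3 then gives

$$\sum_P\Big|\sum_{n\in\mathcal N}\Big(\frac Pn\Big)\Big|^2\ll X^{1+\varepsilon}|\mathcal N| .$$

Each block therefore contains $O(X^{1+\varepsilon}/|\mathcal N|)$ bad primes. The total is

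$$O\big(X^{2+\varepsilon}h^{-2}\log X\big)=O\big(X^{2/d+2\varepsilon}\big).$$

For every other $P$, Proposition 4 gives a screw with $G=S_n$. Summing over dyadic ranges proves (a) and the first part of (b).

*The symmetric group for $d=2$.* Fix a positive integer $W$. Consider the primes $p\in(N/2,N]$ that are congruent to 3 modulo 8, are not projective, and have $o_p>N^{1/3}$. The last two conditions remove only $O(N^{2/3})$ primes, so this set has positive relative density.

By result 4 it contains primes $n$ and $P=n+2W^2k^2$, with $0<|k|\le(\log N)^C$. For large $N$, the steps $1$ and $4W^2k^2-1$ give a screw with $P$ sites, degree $n$, and width at least $W$.

Here $f\mid P-1$ and $f\ge N^{1/3}/4>P-n$, so $f\nmid n-1$. Finally, $(P/n)=(2/n)=-1$. Proposition 4 gives $G=S_n$. ∎

For the tori of Theorem 5, $F$ stays irreducible over every solvable Galois extension of $\mathbb Q$, because $A_n$ is transitive and has no nontrivial solvable quotient. In particular, it has no nontrivial factorization over any cyclotomic field. No product formula of the Brascamp–Kunz kind can exist for these tori, even in two dimensions.

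If $u$ is a Fisher zero, then $\zeta_{\mathbb Q(u)}/\zeta$ is the Artin $L$-function of an irreducible representation of dimension $n-1$. Langlands reciprocity for this partition function therefore calls for a cuspidal representation of $\mathrm{GL}_{n-1}$, whose rank grows with the volume.

## Where Modular Forms Appear

Classical modular forms do govern the individual products in Kaufman's sum, by an elementary argument. Reading torus determinants as point counts is an idea found in Zaidenberg (arXiv:0706.2228) and in Goshima and Yamagishi (*Experiment. Math.* 19, 2010).

On the $N\times N$ torus, split $H$ into four parts $H_{ab}$ according to winding parities. Put $D_N=H_{00}-H_{10}-H_{01}-H_{11}$. The Kac–Ward formula (see Cimasoni, arXiv:1004.3158) gives

$$D_N(v)^2=\prod_{z^N=w^N=1}v(1-v^2)\big(\kappa(v)-z-z^{-1}-w-w^{-1}\big),\qquad \kappa(v)=\frac{(1+v^2)^2}{v(1-v^2)} .$$

**Proposition 6.** *Let $p\ge5$ be prime, and let $t\in\mathbb F_p\setminus\{0,\pm1\}$ satisfy $\kappa(t)\ne0,\pm4$. Let $e$ be the multiplicity of $t$ as a root of $D_{p-1}$ modulo $p$. Then the elliptic curve $z+z^{-1}+w+w^{-1}=\kappa(t)$ has Frobenius trace $a_p=p-3-2e$.*

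*Proof.* Modulo $p$, the product runs over $(\mathbb F_p^\times)^2$. Write $\kappa=2(y+y^{-1})$ with $y=(1-v^2)/2v$. Differentiating shows that $\kappa'(t)=0$ only when $\kappa(t)\in\{0,\pm4\}$. So each point of the curve with $z,w\in\mathbb F_p^\times$ contributes one simple zero at $t$.

The closure of the curve in $\mathbb P^1\times\mathbb P^1$ is smooth of genus one. It has four further points, those with $z,w\in\{0,\infty\}$. Thus $2e+4=p+1-a_p$. ∎

For a fixed rational $0<t<1$, the modularity theorem identifies these $a_p$, at all but finitely many primes, with the Hecke eigenvalues of a weight-two newform.

## What Remains

Krieger's analogy now has two precise forms. A single Kaufman product has zeros expressible by radicals, and its multiplicities modulo primes are given by a modular form. The full partition function can have the whole symmetric group, and proving this needs no exact solution of the model.

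The results have limits. Theorem 5 adjusts the last step so that the degree is prime. For periodic cubes I prove only irreducibility, and for a fixed cross-section only irreducibility and, for almost all primes, unsolvability. The planar tori shown to have $G=S_n$, rather than just $G\supseteq A_n$, are much longer than they are wide. The automorphic representation on $\mathrm{GL}_{n-1}$ is predicted here and not constructed.
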